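\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\hull}{\mathcal I}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Centralizers in Helly Groups]
{Centralizers and Central Extensions of Helly Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is Helly, respectively injective, if it acts properly and
cocompactly on a Helly graph, respectively on an injective metric space.
Such groups are the $\ell^\infty$ counterparts of CAT(0) groups. In a CAT(0)
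group, every free abelian subgroup is virtually a direct factor of its
centralizer. Chalopin, Chepoi, Genevois, Hirai and Osajda asked for a
description of centralizers in Helly groups.

We prove that the centralizer of a finitely generated subgroup of a Helly
(injective) group is Helly (injective), and we find a substitute for the
CAT(0) splitting theorem. It implies that a central $\bZ^r$ with
acylindrically hyperbolic quotient contains a virtual direct factor of rank
$r-1$, and this rank is best possible. We then determine exactly which
central extensions by $\bZ^r$ of products of infinite hyperbolic groups are
Helly, and show that all the others fail even to be virtually injective.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{lang}, Lang proved that every hyperbolic group acts properly and
cocompactly on an injective metric space, and he showed that these spaces
share many features with CAT(0) spaces. Groups admitting such an action are
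now called injective.

Later, Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{ccgho} developed
the discrete version of this theory, that of Helly groups. These groups are
injective and biautomatic. They include hyperbolic groups, cocompactly
cubulated groups and, by work of Huang and Osajda \cite{ho}, Garside groups.
Haettel, Hoda and Petyt \cite{hhp} showed that all hierarchically hyperbolic
groups act properly and coboundedly on injective spaces, although these
spaces need not be locally compact. The notes \cite{haettel} survey the
subject.

A basic tool in the study of CAT(0) groups is the structure of centralizers.
The centralizer of a subgroup $A\cong\bZ^r$ is again a CAT(0) group
\cite{ruane}, and it has a finite index subgroup of which $A$ is a direct
factor \cite[Theorem II.6.12]{bh}. Problem 9.3 of \cite{ccgho} asks, among
other things, for a description of the centralizers of infinite order
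elements in Helly groups. These centralizers are biautomatic by \cite{gs}.
On the geometric side, the closest results are Lang's theorem that the fixed
set of a group with bounded orbits is injective \cite{lang}, the flat torus
theorem of Descombes and Lang \cite{dl}, and Hoda's classification of
crystallographic Helly groups \cite{hoda}. None of them concerns splitting.
The CAT(0) argument rests on the flat strip theorem in its Euclidean form,
which is not available here.

In this paper, we first show that both classes of groups are closed under
taking centralizers of finitely generated subgroups
(Theorem~\ref{thm:centralizer}). We then describe the geometry of the
centralizer $H$ of a subgroup $A\cong \bZ^r$. Translation length is a
polyhedral norm on $A\otimes\bR$, each pair of opposite facets of its unit
ball determines a proper metric space on which $H/A$ acts, and the minimal
set of $A$ maps onto the product of these spaces (Theorem~\ref{thm:facets}).
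Only the unbounded factors can obstruct splitting. It follows that if some
asymptotic cone of $H/A$ has a cut point, then $A\cap[H,H]$ has rank at most
one (Theorem~\ref{thm:splitting}).

In the other direction, we prove that every central extension of a
hyperbolic group by $\bZ$ is Helly (Theorem~\ref{thm:cyclic}). Thus a central
extension of a hyperbolic group by $\bZ^r$ is Helly exactly when its Euler
class has rank at most one. Our main theorem, Theorem~\ref{thm:main}, extends
this classification to products of hyperbolic groups. For other quotients we
obtain only necessary conditions. As an application, we give two explicit
hierarchically hyperbolic groups which are quasi-isometric to Helly groups
but have no injective subgroup of finite index. By contrast, the
hierarchically hyperbolic non-Helly group of Hughes and Valiunas \cite{hv} is
injective.

\section{Injective Spaces and Helly Graphs}

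We first fix our conventions. All balls are closed and all actions are by
isometries. A family of balls $B(x_i,r_i)$ is \emph{compatible} if
$d(x_i,x_j)\le r_i+r_j$ for all $i,j$. A nonempty metric space is
\emph{injective} if every compatible family of balls has a common point. Such
a space is complete and geodesic. A connected graph is \emph{Helly} if its
vertex set has the same property for balls of integer radius.

An action of $G$ on $X$ is \emph{proper} if $\{g: gB\cap B\ne\emptyset\}$ is
finite for every ball $B$, and \emph{geometric} if it is proper and
cocompact. In the latter case all balls of $X$ are compact. A group is
\emph{injective} if it acts geometrically on an injective space, and
\emph{Helly} if it acts geometrically on the vertex set of a Helly graph.
Both properties pass to finite index subgroups and to finite direct products.
Hyperbolic groups are Helly \cite{ccgho,lang}.

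\subsection{Hulls}

The \emph{injective hull} $\hull(M)$ of a metric space $M$ is the set of
functions $f\colon M\to\bR$ with $f(x)=\sup_y(d(x,y)-f(y))$ for all $x$, with
the supremum metric. It contains $M$ via $x\mapsto d(x,\cdot)$, and the
isometry group of $M$ acts on it. We shall use three known facts.
\begin{itemize}
\item $\hull(M)$ is injective, and every isometric embedding of $M$ in an
injective space extends to an isometric embedding of $\hull(M)$
\cite{isbell,lang}.
\item If the metric of $M$ is integer valued, then the integer valued
elements of $\hull(M)$, with the induced metric, form the vertex set of a
Helly graph \cite[Section 4]{ccgho}.
\item A group acting geometrically on the vertex set $V$ of a Helly graph
acts geometrically on $\hull(V)$ \cite{ccgho}.
\end{itemize}

\begin{observation}\label{obs:integer}
A group is Helly if and only if it acts geometrically on an injective space
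$X$ with an orbit $M$ on which the metric is integer valued.
\end{observation}

One direction is the third fact. For the other, let $V$ be the set of integer
valued elements of $\hull(M)$. The inclusion of $M$ in $X$ extends to an
isometric embedding of $V$. Hence $V$ lies within bounded distance of $M$,
and its balls are finite. So the action on $V$ is geometric.

\subsection{The defect}

Let $A\cong\bZ^r$ be a central subgroup of a group $H$. We write $A$
additively and put $A_\bR=A\otimes\bR$.

\begin{definition}
Let $W(H,A)\subset A_\bR$ be the span of $A\cap[H,H]$. Its dimension is the
\emph{defect} of $A$ in $H$.
\end{definition}

Since $\bR$ is divisible, a linear functional $\lambda$ on $A_\bR$ vanishes
on $W(H,A)$ if and only if $\lambda|_A$ extends to a homomorphism $H\to\bR$.
By the five term exact sequence, the defect is therefore the rank of the
Euler class, regarded as a linear map
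$\operatorname{Hom}(A,\bR)\to H^2(H/A;\bR)$.

\begin{observation}\label{obs:defect}
If $H'\le H$ has finite index, then $W(H',A\cap H')=W(H,A)$. If $H$ is
finitely generated and the defect is at most $w\le r$, then $H$ has a finite
index subgroup $H_0\times A_0$ with $A_0\le A$ of rank $r-w$.
\end{observation}

Indeed, the transfer of a homomorphism $\phi\colon H'\to\bR$ is a
homomorphism $H\to\bR$ which equals $[H:H']\phi$ on $A\cap H'$, so the same
functionals extend to $H'$ and to $H$. For the second statement, choose $A_0$
of rank $r-w$ meeting $[H,H]$ trivially, and a homomorphism
$\phi\colon H\to\bZ^{r-w}$ which is injective on $A_0$. Then
$\phi^{-1}(\phi(A_0))=\ker\phi\times A_0$.

\section{Displacement Sets}

Let a group $K$ act on an injective space $X$. A \emph{length function} is a
map $\ell\colon K\to[0,\infty)$ with $\ell(1)=0$, $\ell(k^{-1})=\ell(k)$ and
$\ell(kk')\le\ell(k)+\ell(k')$. Its \emph{displacement set} is the closed set
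\[
X(\ell)=\{x\in X: d(x,kx)\le\ell(k)\text{ for all }k\in K\}.
\]
For $\ell=0$, the following lemma is Lang's fixed point theorem
\cite[Proposition 1.2]{lang}. The proof adapts the use of minimal functions
in \cite{dress,lang}.

\begin{lemma}\label{lem:disp}
Suppose that $d(o,ko)\le\ell(k)+C$ for some $o\in X$, some $C\ge0$ and all
$k\in K$. Then $X(\ell)$ is nonempty and injective.
\end{lemma}

\begin{proof}
Put $\Delta(u,v)=\sup_k\,(d(u,kv)-\ell(k))$. This function is finite and
symmetric, it satisfies $\Delta\ge d$, and
$\Delta(ku,v)\le\Delta(u,v)+\ell(k)$. Call $f\colon X\to\bR$
\emph{admissible} if $f(u)+f(v)\ge\Delta(u,v)$ for all $u,v$. We claim that
for each admissible $f$ there is $x\in X(\ell)$ with $d(x,\cdot)\le f$.

Admissible functions are nonnegative, so by Zorn's lemma we may take $f$ to
be minimal. Let $f^*(u)=\sup_v(\Delta(u,v)-f(v))$. Then $f^*\le f$ and
$\frac12(f+f^*)$ is admissible, so $f=f^*$. In particular
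$f(ku)\le f(u)+\ell(k)$. The balls $B(u,f(u))$ are compatible; let $x$ be a
common point. For every $v$,
\[
\Delta(x,v)\le\sup_k\,(f(kv)-\ell(k))\le f(v).
\]
Thus $f(x)=f^*(x)\le0$. Hence $\Delta(x,x)\le0$, which says that
$x\in X(\ell)$. This proves the claim.

The function $d(o,\cdot)+C/2$ is admissible, so $X(\ell)$ is nonempty. Now
let $B(x_i,r_i)$ be a nonempty compatible family with centers in $X(\ell)$.
Since
\[
d(u,kv)\le d(u,x_i)+r_i+r_j+\ell(k)+d(x_j,v),
\]
the function $\inf_i(d(x_i,\cdot)+r_i)$ is admissible. The claim provides a
point of $X(\ell)$ in all of the balls.
\end{proof}

The next lemma is proved just as in the CAT(0) case \cite{ruane}.

\begin{lemma}\label{lem:cocompact}
Let $G$ act geometrically on $X$, let $K\le G$ be finitely generated, and let
$\ell$ be a length function on $K$. Then the centralizer $C_G(K)$ acts
cocompactly on $X(\ell)$.
\end{lemma}

\begin{proof}
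The centralizer preserves $X(\ell)$. Let $S$ be a finite generating set of
$K$, and let $B=B(o,R)$ satisfy $GB=X$. If $gB$ meets $X(\ell)$, then
$d(o,g^{-1}sg\,o)\le\ell(s)+2R$ for $s\in S$. So the tuple
$(g^{-1}sg)_{s\in S}$ takes only finitely many values. This tuple determines
the coset $C_G(K)g$. Thus $X(\ell)$ is covered by the $C_G(K)$-translates of
finitely many compact sets $gB$.
\end{proof}

\begin{theorem}\label{thm:centralizer}
The centralizer of a finitely generated subgroup of an injective group is
injective. The centralizer of a finitely generated subgroup of a Helly group
is Helly.
\end{theorem}

\begin{proof}
Let $G$ act geometrically on an injective space $X$, fix $o\in X$, and define
$\ell(k)=d(o,ko)$ on the given subgroup $K$. By the two lemmas, $C_G(K)$ acts
geometrically on the injective space $X(\ell)$, which contains $o$. If $G$ is
Helly, we may choose $X$ and $o$ so that the metric on $Go$ is integer
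valued, and Observation~\ref{obs:integer} applies.
\end{proof}

\subsection{Abelian subgroups}

Let $G$ act geometrically on an injective space $X$. The translation length
$|g|=\lim_n d(x,g^nx)/n$ does not depend on $x$ and is at most $d(x,gx)$. On
a subgroup $A\cong\bZ^r$ it is homogeneous and subadditive, so it extends to
a seminorm on $A_\bR$. We call $X(|\cdot|)$ the \emph{minimal set} of $A$.
The following is close to results of \cite{dl}, but our proof needs no
bicombing.

\begin{proposition}\label{prop:min}
The minimal set $Y$ of $A$ is nonempty and injective, and $C_G(A)$ acts on it
geometrically. We have $d(y,ay)=|a|$ for all $y\in Y$ and $a\in A$, and
$|\cdot|$ is a norm on $A_\bR$.
\end{proposition}

\begin{proof}
Fix $o\in X$ and a norm $\|\cdot\|$ on $A_\bR$ with $d(o,ao)\le\|a\|$ for
$a\in A$. Given $0<\eta<1$, choose a finite set $F\subset A$ such that each
$a\in A$ lies within $\eta\|a\|$ of a ray $\bR_{\ge0}b$ with $b\in F$.
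Replacing the elements of $F$ by multiples, we may assume that
$d(o,bo)\le|b|+\eta\|b\|$ for $b\in F$. Every $a\in A$ can be written as
$nb+c$ with $n\ge 0$ an integer, $b\in F$ and $\|c\|\le\eta\|a\|+\|b\|$. Then
\[
d(o,ao)\le|nb|+\eta\|nb\|+\|c\|\le|a|+\eta\|a\|+3\|c\|
\le |a|+4\eta\|a\|+3\|b\|.
\]
By Lemma~\ref{lem:disp}, the sets $X(|\cdot|+\eps\|\cdot\|)$ are nonempty for
$0<\eps\le1$. They are closed, nested and $C_G(A)$-invariant, so by
Lemma~\ref{lem:cocompact} they all meet one compact set. Their intersection
$Y$ is therefore nonempty. The first assertion now follows from the same two
lemmas, and $d(y,ay)=|a|$ is immediate.

By properness, $\{a\in A:|a|\le R\}$ is finite for every $R$. Any line
through the origin of $A_\bR$ passes within bounded distance of infinitely
many points of $A$, so the seminorm cannot vanish on it.
\end{proof}

\begin{definition}
Let $A\cong\bZ^r$ be central in $H$. A geometric action of $H$ on an
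injective space $Y$ is \emph{adapted} to $A$ if $d(y,ay)=|a|$ for all
$y\in Y$ and $a\in A$.
\end{definition}

By the proposition, every finite index subgroup of $C_G(A)$ containing $A$
has an adapted action, with the same translation lengths as on $X$.

\section{Facet Quotients}

Throughout this section and the next, we fix an action of $H$ on $Y$ adapted
to a central subgroup $A\cong\bZ^r$, where $r\ge1$.

A \emph{facet functional} is the derivative $\lambda$ of $|\cdot|$ at a unit
vector $v\in A_\bR$ at which this norm is differentiable. It is the only
functional of dual norm at most one with $\lambda(v)=1$. Points of
differentiability are dense, so $|\cdot|$ is the supremum of the facet
functionals. Given $\lambda$ and $v$, choose $c_n\in A$ with $c_n-nv$
bounded. Differentiability gives
\begin{equation}\label{eq:smooth}
\lim_{n\to\infty}\bigl(|c_n+a|-\lambda(c_n+a)\bigr)=0
\qquad\text{for every }a\in A.
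\end{equation}

Our next definition is modeled on Ma\~n\'e's action potential \cite{mane}.

\begin{definition}
For a facet functional $\lambda$ and $x,y\in Y$, let
\[
\delta_\lambda(x,y)=\inf_{a\in A}\bigl(d(x,ay)-\lambda(a)\bigr),\qquad
\rho_\lambda(x,y)=\frac{\delta_\lambda(x,y)+\delta_\lambda(y,x)}2 .
\]
\end{definition}

Since $d(x,ay)\ge|a|-d(x,y)$, we have $|\delta_\lambda|\le d$. The function
$\delta_\lambda$ is $H$-invariant and satisfies the triangle inequality, so it
is $1$-Lipschitz in each variable. Also
$\delta_\lambda(x,ay)=\delta_\lambda(x,y)+\lambda(a)$. From
\eqref{eq:smooth} and the inequality $d(x,c_ny)\le d(x,ay)+|c_n-a|$ we obtain
\begin{equation}\label{eq:limit}
\delta_\lambda(x,y)=\lim_{n\to\infty}\bigl(d(x,c_ny)-\lambda(c_n)\bigr).
\end{equation}

It follows that $\rho_\lambda=\rho_{-\lambda}$ is an $H$-invariant
pseudometric with $\rho_\lambda\le d$. We call the associated metric space
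the \emph{facet quotient} $Q_\lambda$. The group $A$ acts trivially on it.

For example, let $T$ be a regular tree and let $A=\bZ$ translate the second
factor of $Y=T\times\bR$. The $\ell^\infty$ and $\ell^1$ product metrics on
$Y$ are both injective. The facet quotient is a point for the first, and is
$T$ for the second.

\subsection{Lifting}

The main point is that the coordinates attached to different facets can be
prescribed independently of one another.

\begin{lemma}\label{lem:lift}
Let $\lambda_1,\dots,\lambda_k$ be facet functionals with
$\lambda_i\ne\pm\lambda_j$ for $i\ne j$, and write
$\delta_i=\delta_{\lambda_i}$. Let $y_i\in Y$ and $t_i\in\bR$, and let
$B(x_p,r_p)$ be a nonempty finite compatible family of balls such that
\[
\delta_i(x_p,y_i)\le r_p+t_i,\qquad \delta_i(y_i,x_p)\le r_p-t_i
\]
for all $i$ and $p$. Then there is a point $y\in\bigcap_pB(x_p,r_p)$ with
$\delta_i(y,y_i)=t_i$ and $\delta_i(y_i,y)=-t_i$ for all $i$.
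\end{lemma}

\begin{proof}
Choose $v_i$ and $c^i_n$ for $\lambda_i$ as above. For $i\ne j$ we have
$|v_i\pm v_j|<2$. Otherwise some functional of norm one would take the value
$1$ on both $v_i$ and $\pm v_j$, and so would equal both $\lambda_i$ and
$\pm\lambda_j$. Fix $\eps>0$ and consider the balls
\[
B_i^\pm=B\bigl((\pm c^i_n)y_i,\ \lambda_i(c^i_n)\pm t_i+\eps\bigr),
\]
whose radii are $n+O(1)$. For large $n$, these balls and the given ones form
a compatible family. For $B_i^+$ and $B_i^-$, this follows from
\eqref{eq:smooth}, since their centers are $2|c^i_n|$ apart. For balls with
indices $i\ne j$, the centers are at most $n|v_i\pm v_j|+O(1)$ apart. For
$B_i^\pm$ and $B(x_p,r_p)$, it follows from \eqref{eq:limit} and the
hypothesis.

A common point $y_\eps$ lies in the compact set $\bigcap_pB(x_p,r_p)$ and
satisfies $\delta_i(y_\eps,y_i)\le t_i+\eps$ and
$\delta_i(y_i,y_\eps)\le-t_i+\eps$. Let $y$ be a limit point as $\eps\to0$.
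The two limiting inequalities are equalities, because the sum of their left
sides is nonnegative.
\end{proof}

\begin{theorem}\label{thm:facets}
For an adapted action, the following hold.
\begin{enumerate}
\item There are finitely many facet functionals
$\pm\lambda_1,\dots,\pm\lambda_k$, and they are the vertices of the unit ball
of the dual norm.
\item The $H$-equivariant map
$Y\to Q_{\lambda_1}\times\dots\times Q_{\lambda_k}$ takes every ball onto the
ball of the same radius in the maximum metric. In particular, each
$Q_{\lambda_i}$ is geodesic and has compact balls.
\item Any two points in a fiber of $Y\to Q_{\lambda_i}$ are joined by a
geodesic of $Y$ lying in that fiber.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take any $k$ facet functionals which are distinct up to sign. Apply
Lemma~\ref{lem:lift} to a single ball $B(x,1)$, with all $y_i=x$ and with
each choice of signs $t_i=\pm1$. We obtain $2^k$ points of $B(x,1)$ at mutual
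distance at least $2$, so compactness of this ball bounds $k$. The dual unit
ball is thus the convex hull of finitely many facet functionals. Each of them
is a vertex, being the unique maximum of evaluation at some $v$.

(2) The map is $1$-Lipschitz. Suppose that $\rho_{\lambda_i}(x,y_i)\le R$ for
all $i$. Applying the lemma to $B(x,R)$ with
$t_i=\frac12(\delta_i(x,y_i)-\delta_i(y_i,x))$, we find $y\in B(x,R)$ with
$\rho_{\lambda_i}(y,y_i)=0$ for all $i$. Hence balls of $Q_{\lambda_i}$ are
images of compact balls, and any two points of $Q_{\lambda_i}$ have lifts at
the same distance, so they are joined by a geodesic.

(3) Let $\rho_{\lambda_i}(x,x')=0$ and $d(x,x')=2R$. Then
$s=\delta_i(x,x')=-\delta_i(x',x)$ satisfies $|s|\le2R$. Apply the lemma to
the single functional $\lambda_i$ and the balls $B(x,R)$ and $B(x',R)$, with
$y_i=x'$ and $t_i=s/2$. This gives a midpoint of $x$ and $x'$ in their fiber.
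The fiber is complete, so it contains a geodesic between them.
\end{proof}

\section{Splitting the Center}

We now relate the facet quotients to the defect.

\begin{lemma}\label{lem:average}
If $Q_\lambda$ is bounded, then $\lambda$ vanishes on $W(H,A)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:facets}, $Q_\lambda$ is compact. Its isometry group is
therefore compact and preserves a probability measure $\nu$. Fix $o\in Y$ and
put
\[
\beta(h,y)=\delta_\lambda(o,hy)-\delta_\lambda(o,y).
\]
Both $\delta_\lambda(o,hy')-\delta_\lambda(o,hy)$ and
$\delta_\lambda(o,y')-\delta_\lambda(o,y)$ lie in the interval
$[-\delta_\lambda(y',y),\delta_\lambda(y,y')]$. Hence
$|\beta(h,y)-\beta(h,y')|\le2\rho_\lambda(y,y')$, and $\beta(h,\cdot)$ is a
continuous function on $Q_\lambda$. We have
$\beta(gh,y)=\beta(g,hy)+\beta(h,y)$, and $\beta(a,y)=\lambda(a)$ for
$a\in A$. So $h\mapsto\int\beta(h,\cdot)\,d\nu$ is a homomorphism $H\to\bR$
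extending $\lambda|_A$.
\end{proof}

The facet functionals have no common zero other than the origin. Thus the
defect is at most the number of unbounded factors in
Theorem~\ref{thm:facets}(2).

\subsection{Cut points}

We say that a finitely generated group \emph{has cut points} if one of its
asymptotic cones has a cut point. Infinite hyperbolic groups have cut points,
since their cones are nontrivial real trees. So do finitely generated
acylindrically hyperbolic groups, since they contain Morse elements
\cite{dms,sisto}.

\begin{theorem}\label{thm:splitting}
Suppose that $H/A$ has cut points. Then $Q_\lambda$ is unbounded for at most
one pair $\pm\lambda$ of facet functionals, and for such a pair $H/A$ acts
geometrically on $Q_\lambda$. In particular, $A$ has defect at most one, and
$H$ has a finite index subgroup $H_0\times A_0$ with $A_0\le A$ of rank
$r-1$.
\end{theorem}

By Proposition~\ref{prop:min}, the last sentence applies to every injective
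group $H$ and central subgroup $A\cong\bZ^r$ such that $H/A$ has cut points.

Let $\bar Y=Y/A$, with the metric $\min_ad(x,ay)$. This is a geodesic space
on which $H/A$ acts geometrically, and the maps $Y\to Q_\lambda$ factor
through it. Parts (2) and (3) of Theorem~\ref{thm:facets} hold for $\bar Y$ as
well; for (3), lift the two points to points of $Y$ at the same distance. We
deduce the theorem from the following lemma.

\begin{lemma}\label{lem:wide}
If $Q_\lambda$ and some fiber of $\bar Y\to Q_\lambda$ are both unbounded,
then no asymptotic cone of $\bar Y$ has a cut point.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:facets}(2), any two fibers are at finite Hausdorff
distance, so all are unbounded. On an asymptotic cone, the rescaled
pseudometrics $\rho_\lambda$ converge to a pseudometric $\rho\le d$. We call
the classes of the relation $\rho=0$ fibers of the cone. They have three
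properties.
\begin{enumerate}
\item[(a)] For all $p$ and $q$, the fiber of $q$ contains a point within
$\rho(p,q)$ of $p$.
\item[(b)] Each fiber is path connected and unbounded.
\item[(c)] For each $p$, the function $\rho(p,\cdot)$ takes every nonnegative
value.
\end{enumerate}
Property (a) is the limit of Theorem~\ref{thm:facets}(2). The same statement
shows that two points in a fiber of the cone are represented by sequences
$p_n$ and $q_n$ with $\rho_\lambda(p_n,q_n)=0$. They are then joined in the
fiber by a limit of the geodesics of Theorem~\ref{thm:facets}(3). The rest of
(b) and (c) holds because the fibers in $\bar Y$ and the space $Q_\lambda$
are connected and unbounded, and so contain points at every distance from any
of their points.

Let $o$ be a point of the cone and let $p,q\ne o$. We join $p$ to $q$ by a
path missing $o$. If $\rho(o,p)=0$, then (c) and (a) give a point $p'$ with
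$d(p,p')=\rho(p,p')=\frac12d(o,p)$. A geodesic from $p$ to $p'$ misses $o$,
and $\rho(o,p')>0$. Treating $q$ in the same way, we may assume that neither
the fiber of $p$ nor that of $q$ contains $o$.

By (b), we can travel in the fiber of $p$ to a point $p''$ with
$d(o,p'')>\rho(p,q)$. By (a), a geodesic of length at most $\rho(p,q)$ leads
from $p''$ to the fiber of $q$, and this geodesic misses $o$. We then travel
in that fiber to $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Suppose that $Q_\lambda$ is unbounded. Since $\bar Y$ is quasi-isometric to
$H/A$, the lemma shows that the fibers of $\bar Y\to Q_\lambda$ are bounded.
By Theorem~\ref{thm:facets}(2), such a fiber maps onto $Q_\mu$ for every
facet functional $\mu\ne\pm\lambda$, so these spaces $Q_\mu$ are bounded.
Moreover, the preimage in $\bar Y$ of a ball of radius $R$ in $Q_\lambda$ is
the $R$-neighborhood of a fiber, and so is bounded. Hence the action of $H/A$
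on $Q_\lambda$ is proper, and it is clearly cocompact. The last sentence
follows from Lemma~\ref{lem:average} and Observation~\ref{obs:defect}.
\end{proof}

\section{Cyclic Extensions of Hyperbolic Groups}

In this section we show that defect one does occur.

\begin{theorem}\label{thm:cyclic}
Every central extension $1\to\bZ\to E\to\Gamma\to1$ of a hyperbolic group
$\Gamma$ is Helly.
\end{theorem}

Let $z$ generate the kernel. Neumann and Reeves \cite{nr} proved that every
class in $H^2(\Gamma;\bZ)$ is represented by a bounded cocycle. Let $\sigma$
be a section of $E\to\Gamma$ with bounded cocycle, and put
$q(\sigma(\gamma)z^t)=t$. Let $S=S^{-1}$ be a finite subset of $E$ whose image
generates $\Gamma$. Then $q(xz)=q(x)+1$, and there is an integer $M$ with
$|q(xs)-q(x)|\le M$ for all $x\in E$ and $s\in S$. For elements of $E$, we
write $D(x,y)$ for the word distance and $(x|y)_m$ for the Gromov product of
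their images in $\Gamma$.

\subsection{The cost function}

We optimize over weighted paths, an idea which also underlies the maximizing
sections of \cite{nr}. A \emph{path} from $x$ to $y$ is an expression
$y=xs_1\cdots s_nz^t$ with $n\ge0$ and $s_i\in S$. Its \emph{cost} is
$(M+1)n+t$. With $L=2M+1$, the cost exceeds $q(y)-q(x)$ by at least $n$ and at
most $Ln$. So there is a least cost $\delta(x,y)\in\bZ$, and
\begin{equation}\label{eq:cost}
D(x,y)\le\delta(x,y)-q(y)+q(x)\le L\,D(x,y).
\end{equation}
The function $\delta$ is left invariant and satisfies the triangle
inequality. Also $\delta(x,x)=0$ and $\delta(x,yz)=\delta(x,y)+1$. Define the
\emph{excess}
\[
\ex(x,m,y)=\delta(x,m)+\delta(m,y)-\delta(x,y).
\]

\begin{lemma}\label{lem:excess}
There is $\kappa\ge1$ such that for all $x,y,w,m\in E$:
\begin{enumerate}
\item $(x|y)_m\ge\min\{(x|w)_m,(w|y)_m\}-\kappa$;
\item some $v\in E$ has $\ex(x,v,y)=0$ and $D(m,v)\le(x|y)_m+\kappa$;
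\item $(x|y)_m-\kappa\le\ex(x,m,y)\le\kappa\,(x|y)_m+\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to find a constant for each statement separately. The first is
hyperbolicity. Subpaths of a cheapest path are cheapest, so its vertices
$v_i=xs_1\cdots s_i$ satisfy $\ex(x,v_i,y)=0$ and, for $i<j$,
\[
j-i\le\delta(v_i,v_j)-q(v_j)+q(v_i)\le L\,D(v_i,v_j).
\]
They therefore project to a uniform quasi-geodesic, and (2) follows from the
Morse lemma. For $v$ as in (2) we have
\[
\ex(x,m,y)\le\delta(v,m)+\delta(m,v)\le2L\,D(m,v),
\]
which gives the upper bound in (3).

For the lower bound, choose $c$ such that $(x|m)_c$, $(m|y)_c$ and $(x|y)_c$
are uniformly bounded. By the upper bound, $\ex(x,c,m)$ and $\ex(m,c,y)$ are
at most a uniform constant $C$. Hence
\[
\ex(x,m,y)\ge\delta(c,m)+\delta(m,c)-2C\ge2D(c,m)-2C,
\]
and $D(c,m)\ge(x|y)_m-(x|y)_c$.
\end{proof}

\subsection{The Helly graph}

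Put $g_x=\delta(x,\cdot)$. Let $V$ be the set of functions $g\colon E\to\bZ$
which are the pointwise supremum of a nonempty family of functions $g_x+c$,
with $x\in E$ and $c\in\bZ$. This is an integral version of the directed
tight span \cite{hk}. The passage from such an ordered set to a Helly graph
is the one used for Garside groups and for lattices in \cite{haettel,ho}.

Each $g\in V$ satisfies $g(y)\le g(v)+\delta(v,y)$ and $g(yz)=g(y)+1$. It is
bounded below by some $g_x+c$, so $g-g_1$ is bounded. Thus the supremum metric
on $V$ is finite and integer valued. If the balls $B(g_i,r_i)$ are compatible
and have integer radii, then $\sup_i(g_i-r_i)$ belongs to $V$ and lies in all
of them. Applied to two balls, this shows that the metric is the path metric
of the graph whose edges join functions at distance one. So $V$ is the vertex
set of a Helly graph.

The group $E$ acts on $V$ by $(ug)(y)=g(u^{-1}y)$, and $ug_x=g_{ux}$. By
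\eqref{eq:cost},
\[
\|g_x-g_y\|_\infty\ge\max\{\delta(x,y),\delta(y,x)\}\ge D(x,y)+|q(x)-q(y)|,
\]
so the action is proper. Theorem~\ref{thm:cyclic} will therefore follow from
the next two lemmas.

To $g\in V$ we associate the integer valued function
\[
f(x)=\max_y\,(\delta(x,y)-g(y)).
\]
It satisfies $f(x)+g(y)\ge\delta(x,y)$ and $f(x)\le\delta(x,v)+f(v)$. Call
$(x,y)$ \emph{tight} if $f(x)+g(y)=\delta(x,y)$. Every element of $E$ is the
first entry of a tight pair, by the definition of $f$. Every $y$ is also a
second entry: there is a function $g_x+c\le g$ which agrees with $g$ at $y$,
and then $f(x)\le-c$.

\begin{lemma}
$V$ lies within bounded distance of the orbit $\{g_x:x\in E\}$.
\end{lemma}

\begin{proof}
Put $C_1=2\kappa^2+\kappa$, fix an integer $N>C_1$, and let
$C_0=(2L+\kappa)N+C_1$. Given $g\in V$, the function $h=f+g$ is nonnegative,
integer valued and constant on cosets of $\langle z\rangle$. Choose $x$
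minimizing $h$, with $g(x)=0$. Then $g_x-h(x)\le g\le g_x$, so it suffices to
show that $h(x)\le C_0$. Suppose not.

Choose tight pairs $(w,x)$ and $(x,y)$. Then $\ex(w,x,y)\ge h(x)$, so
$(w|y)_x>N$. Let $m$ project to the point at distance $N$ from the image of
$x$ on a geodesic to the image of $y$. Then $(x|y)_m=0$. By
Lemma~\ref{lem:excess}(1) we also have $(m|w)_x\ge N-\kappa$, that is,
$(x|w)_m\le\kappa$.

Now choose tight pairs $(w',m)$ and $(m,y')$. Using
$\delta(w',y)\le f(w')+g(y)$, we find
\begin{align*}
\ex(w',m,y)&\ge g(m)+\delta(m,y)-g(y)\\
&=g(m)+f(x)+\delta(m,y)-\delta(x,y)\\
&\ge h(x)-\delta(m,x)-\delta(x,m).
\end{align*}
In the same way,
\[
\ex(w,m,y')\ge f(m)+g(x)+\delta(w,m)-\delta(w,x)
\ge h(x)-\delta(m,x)-\delta(x,m).
\]
Both excesses are at least $h(x)-2LN>C_1$, so $(w'|y)_m$ and $(w|y')_m$
exceed $2\kappa$. Lemma~\ref{lem:excess}(1) now gives $(x|w')_m\le\kappa$ and
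$(x|y')_m\le2\kappa$. Thus $\ex(w',m,x)$ and $\ex(x,m,y')$ are at most $C_1$,
and so
\begin{align*}
g(x)&\ge\delta(w',x)-f(w')\ge g(m)+\delta(m,x)-C_1,\\
f(x)&\ge\delta(x,y')-g(y')\ge f(m)+\delta(x,m)-C_1.
\end{align*}
Adding these, we get $h(x)\ge h(m)+2N-2C_1>h(m)$, a contradiction.
\end{proof}

The second lemma is a cone type argument, as in \cite{lang}.

\begin{lemma}
Every ball $B(g_1,R)$ in $V$ is finite.
\end{lemma}

\begin{proof}
Put $P=2R+\kappa$, fix an integer $R'>P+4\kappa$, and let
$\Omega=\{v\in E:D(1,v)\le R'\}$. This is a finite union of cosets of
$\langle z\rangle$. The \emph{profile} of $y\in E$ is the function
$v\mapsto\delta(v,y)-\delta(1,y)$ on $\Omega$. Its value at $v$ is an integer
between $-\delta(1,v)$ and $\delta(v,1)$, and this value determines its
values on $v\langle z\rangle$. So there are finitely many profiles.

Let $g\in B(g_1,R)$. The function $g-g_1$ is constant on cosets of
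$\langle z\rangle$ and takes integer values in $[-R,R]$. It is therefore
enough to show that it takes the same value at any two points
$y,y'\notin\Omega$ with the same profile.

Choose a tight pair $(w,y)$. Then $\ex(w,1,y)\le f(1)+g(1)\le2R$, so
$(w|y)_1\le P$. Let $m\in\Omega$ project to the point at distance $R'$ along
a geodesic from the identity to the image of $y$. As the profiles agree,
$\ex(1,m,y')=\ex(1,m,y)\le\kappa$. Hence $(1|y')_m\le2\kappa$, that is,
$(m|y')_1\ge R'-2\kappa$. Two applications of Lemma~\ref{lem:excess}(1) give
first $(y|y')_1\ge R'-3\kappa>P+\kappa$ and then $(w|y')_1\le P+\kappa$. By
Lemma~\ref{lem:excess}(2), some $v\in\Omega$ has $\ex(w,v,y')=0$. Therefore
\begin{align*}
g(y')-g_1(y')&\ge\delta(w,v)+\delta(v,y')-\delta(1,y')-f(w)\\
&=\delta(w,v)+\delta(v,y)-\delta(1,y)-f(w)\ \ge\ g(y)-g_1(y).
\end{align*}
Exchanging $y$ and $y'$ gives equality.
\end{proof}

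\section{Products of Hyperbolic Groups}

We now consider a central extension
\[
1\to A\to E\to\Gamma_1\times\dots\times\Gamma_m\to1,
\]
where $A\cong\bZ^r$ with $r\ge1$ and each $\Gamma_j$ is an infinite
hyperbolic group. Let $E_j$ be the preimage of $\Gamma_j$, and let
$W_j=W(E_j,A)$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item $E$ is Helly.
\item $E$ has an injective subgroup of finite index.
\item $[E_j,E_l]=1$ for $j\ne l$, each $W_j$ has dimension at most one, and
the sum $W_1+\dots+W_m$ is direct.
\item $E$ embeds with finite index in a product
$\bZ^s\times\widehat E_1\times\dots\times\widehat E_m$, where each
$\widehat E_j$ is either $\Gamma_j$ or a central extension of $\Gamma_j$ by
$\bZ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:cyclic} shows that (4) implies (1), and (1) implies (2)
because Helly groups are injective.

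Assume (2). If $E'$ is an injective subgroup of finite index, then the groups
$E_j\cap E'$ generate another one, which is a central extension by $A\cap E'$
of a product of finite index subgroups of the $\Gamma_j$. Passing to it does
not change the spaces $W_j$, by Observation~\ref{obs:defect}. Nor does it
affect whether the commutator map $E_j\times E_l\to A$ vanishes, since this
map is a homomorphism in each variable and $A$ is torsion free. So we may
assume that $E$ itself acts geometrically on an injective space.

Let $u\in E_j$ and $v\in E_l$ with $j\ne l$, and let $a=[u,v]\in A$. Then
$n^2|a|=|[u^n,v^n]|=O(n)$, so $|a|=0$ and $a$ is trivial. Thus $E_j$ and
$E_l$ commute.

Choose $u_j\in E_j$ with image of infinite order in $\Gamma_j$. Let $B_j$ be
the free abelian group generated by $A$ and the $u_l$ with $l\ne j$, and let
$H_j=E_jB_j$. An infinite cyclic subgroup of a hyperbolic group has finite
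index in its centralizer, so $H_j$ has finite index in $C_E(B_j)$. Its action
on the minimal set of $B_j$ is therefore adapted to $B_j$. We have
$H_j/B_j\cong\Gamma_j$ and $W(H_j,B_j)=W_j$, so
Theorem~\ref{thm:splitting} gives $\dim W_j\le1$.

Let $J=\{j:W_j\ne0\}$ and let $j\in J$. By Lemma~\ref{lem:average} and
Theorem~\ref{thm:splitting}, exactly one pair $\pm\mu_j$ of facet functionals
of $B_j$ is nonzero on $W_j$, and $\Gamma_j$ acts geometrically on
$Q_{\mu_j}$. Let $\lambda$ be any facet functional of $A$ which is nonzero on
$W_j$. It is a vertex of the dual unit ball, so by the Hahn--Banach theorem
its extensions of norm one to $(B_j)_\bR$ form a nonempty face of the dual
unit ball of that space. Every vertex of this face is nonzero on $W_j$, so is
$\pm\mu_j$, and only one of these two can restrict to $\lambda$. We draw two
conclusions.
\begin{itemize}
\item Exactly one pair $\pm\lambda_j$ of facet functionals of $A$ is nonzero
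on $W_j$, where $\lambda_j$ is the restriction of $\mu_j$.
\item $\lambda_j$ has a unique extension of norm one to $(B_j)_\bR$.
\end{itemize}

We claim that $\lambda_j$ has more than one extension of norm one to
$A_\bR\oplus\bR u_j$. Let $x$ lie in the minimal set of $B_j$. By
subadditivity, the limits
\[
\tau^\pm=\lim_{n\to\infty}\tfrac1n\,\delta_{\mu_j}(x,u_j^{\pm n}x)
\]
exist. Their sum is twice the translation length of $u_j$ on $Q_{\mu_j}$.
This is positive, because $Q_{\mu_j}$ is equivariantly quasi-isometric to
$\Gamma_j$. For $a\in A$ and integers $n,p\ge0$,
\[
d\bigl(x,(na)u_j^{\pm np}x\bigr)\ge
n\lambda_j(a)+\delta_{\mu_j}(x,u_j^{\pm np}x).
\]
Dividing by $n$ and passing to the limit, we get
$|a\pm pu_j|\ge\lambda_j(a)+p\tau^\pm$. So for every $t\in[-\tau^-,\tau^+]$,
the extension of $\lambda_j$ taking $u_j$ to $t$ has norm one. This proves
the claim.

If $l\in J$ and $l\ne j$, then $B_l$ contains $u_j$. By the claim and the
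Hahn--Banach theorem, $\lambda_j$ has several extensions of norm one to
$(B_l)_\bR$, whereas $\lambda_l$ has only one. Hence
$\lambda_j\ne\pm\lambda_l$, and so $\lambda_j$ vanishes on $W_l$. Since it
does not vanish on $W_j$, the sum of the $W_j$ is direct. This proves (3).

Finally, assume (3), and define $J$ as before. Each $W_j$ is a rational
subspace, so there are homomorphisms $\pi_j\colon A\to\bZ$ for $j\in J$ and
$\pi_0\colon A\to\bZ^s$, with $s=r-|J|$, which together embed $A$ in $\bZ^r$
and are such that $\pi_i$ vanishes on $W_l$ whenever $i\ne l$. For such $i$
and $l$, the map $\pi_i$ extends to a rational valued homomorphism
$\psi_{il}$ on $E_l$. The groups $E_l$ are finitely generated, so after
multiplying all of these maps by one positive integer we may assume that they
are integer valued.

For $j\in J$ put
\[
\widehat E_j=(E_j\times\bZ)/\{(a,-\pi_j(a)):a\in A\},
\]
a central extension of $\Gamma_j$ by $\bZ$. For $j\notin J$ put
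$\widehat E_j=\Gamma_j$. Since the $E_l$ commute, $E$ is the quotient of
$E_1\times\dots\times E_m$ by the subgroup of tuples in $A^m$ with sum zero.
Send $(g_1,\dots,g_m)$ to $\sum_l\psi_{0l}(g_l)$ in $\bZ^s$, to the class of
$\bigl(g_j,\sum_{l\ne j}\psi_{jl}(g_l)\bigr)$ in $\widehat E_j$ for $j\in J$,
and to the image of $g_j$ in $\Gamma_j$ for $j\notin J$. These homomorphisms
descend to $E$. Their product induces the identity on
$\Gamma_1\times\dots\times\Gamma_m$ and embeds $A$ with finite index in the
kernel $\bZ^r$. This proves (4).
\end{proof}

For a single factor, the theorem reads as follows.

\begin{corollary}\label{cor:one}
A central extension of an infinite hyperbolic group by $\bZ^r$ is Helly if
its Euler class has rank at most one. Otherwise it has no injective subgroup
of finite index.
\end{corollary}

\subsection{Two examples}

Let $\pi$ be the fundamental group of a closed orientable surface of genus
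$g\ge2$, and let
\[
U=\Bigl\langle a_1,b_1,\dots,a_g,b_g,z\ \Big|\
z\text{ is central},\ \prod_i[a_i,b_i]=z\Bigr\rangle
\]
be its central extension of Euler number one. By Theorem~\ref{thm:cyclic},
$U\times\bZ^{r-1}$ is Helly. Its center has rank $r$ and defect one, so the
bound in Theorem~\ref{thm:splitting} is attained for every $r$. The center of
the Helly group $U^r$ has defect $r$, so the hypothesis on cut points cannot
be dropped. Now put
\[
G_1=(U\times\bZ)*_{\bZ^2}(\bZ\times U),\qquad
G_2=(U\times U)/\langle(z,z^{-1})\rangle,
\]
where in $G_1$ the two centers are identified coordinate by coordinate.

\begin{proposition}
Each of $G_1$ and $G_2$ is hierarchically hyperbolic, acts properly and
coboundedly on an injective space, and is quasi-isometric to a Helly group.
Neither has an injective subgroup of finite index.
\end{proposition}

\begin{proof}
The group $G_1$ is a central extension of $\pi*\pi$ by $\bZ^2$, and both
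generators of the center lie in its commutator subgroup. So
Corollary~\ref{cor:one} applies. The group $G_2$ is a central extension of
$\pi\times\pi$ by $\bZ$ with $W_1=W_2\ne0$, so condition (3) of
Theorem~\ref{thm:main} fails.

The Euler class of $G_1$ is bounded by \cite{nr}, and that of $G_2$ is a sum
of two pullbacks of a bounded class. A central extension with bounded Euler
class is quasi-isometric to the corresponding direct product \cite{gersten}.
Here these products are the Helly groups $\bZ^2\times(\pi*\pi)$ and
$\bZ\times\pi\times\pi$. A central extension of a hierarchically hyperbolic
group with finitely generated kernel and bounded Euler class is hierarchically
hyperbolic \cite{ffms}, and hierarchically hyperbolic groups act properly and
coboundedly on injective spaces \cite{hhp}.
\end{proof}

Thus being virtually injective is not a quasi-isometry invariant. The group
$G_1$ shows that the bound on the defect in Theorem~\ref{thm:splitting} fails
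for actions which are merely proper and cobounded. The group $G_2$ shows that
the quotient of a Helly group by a central infinite cyclic subgroup need not
be virtually injective.

\end{document}
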